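\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\LL}{\mathcal L^2}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Uniqueness in scalar Hencky plasticity]{Characteristic flow and uniqueness for scalar Hencky plasticity with an arbitrary plastic zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
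We study the Dirichlet problem of scalar Hencky plasticity in a planar Lipschitz domain, with no assumption on the set where the stress is at yield. The stress is locally Lipschitz, and that set is a union of characteristic segments which reach the boundary. The absolutely continuous part of the plastic strain is always unique. For data in $H^1$, the displacement is unique whenever the domain has no bitangent chord, in particular when it is convex. Uniqueness fails for some smooth data on a smooth simply connected domain. On a disc it fails for some data with four jumps, and never for data with three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The underlying transport problem}

Let $\sigma$ be a planar vector field, and let $u$ be a function of bounded variation such that $Du=\sigma\mu$ for some nonnegative measure $\mu$. Then
$$\Div(\mu\sigma^\perp)=0,\qquad \sigma^\perp\cdot Du=0,$$
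so $u$ ought to be carried by the flow of $\sigma^\perp$. To recover $u$ from $\sigma$ in this way, one needs enough regularity to define the flow, a description of where its orbits go, and the value of $u$ somewhere on each orbit.

In perfect plasticity all three are in question. The classical regularity of the stress $\sigma$ is only $H^1_{\rm loc}$. The region where $\mu$ is unknown has a free boundary. Finally, the displacement $u$ need not attain its boundary datum. We deal with these three points for the static scalar model.

\subsection{The plasticity setting and earlier work}

Throughout, $\Om\subset\R^2$ is a bounded connected open set with Lipschitz boundary, and $w\in L^1(\pa\Om)$. Anti-plane Hencky plasticity consists in minimizing
$$\frac12\int_\Om|\sigma|^2\,dx+|p|(\overline\Om)$$
over all triplets $(u,\sigma,p)\in BV(\Om)\times L^2(\Om;\R^2)\times\mathcal M(\overline\Om;\R^2)$ with $Du=\sigma+p$ in $\Om$ and $p=(w-u)\nu\HH$ on $\pa\Om$. After elimination of $\sigma$ and $p$, this amounts to minimizing over $BV(\Om)$ the functional
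\begin{equation}\label{eq:J}
J(u):=\int_\Om W(\nabla u)\,dx+|D^su|(\Om)+\int_{\pa\Om}|w-u|\,d\HH,
\end{equation}
where $W(\xi)=\frac12|\xi|^2$ if $|\xi|\le1$ and $W(\xi)=|\xi|-\frac12$ otherwise. Minimizers exist. The stress $\sigma=DW(\nabla u)$ is unique, and it lies in $H^1_{\rm loc}$ by the work of Seregin \cite{Se} and of Bensoussan and Frehse \cite{BeF}. The issue is the uniqueness of $u$, hence of the plastic strain $p$. We denote by
$$P:=\{x\in\Om:\ |\sigma(x)|=1\}$$
the plastic zone.

Our starting point is the paper \cite{BF1} of Babadjian and Francfort. They take $w\in H^1(\Om)$ and assume that $P$ contains a nonempty convex open set. Using the entropy method of \cite{JOP}, they prove that, in that set, $\sigma$ is locally Lipschitz and constant along straight characteristics, and that $u$ is constant along almost all of them. They also classify the patterns formed by those lines. They leave uniqueness open for Dirichlet data, and show that it fails for mixed boundary conditions.

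In the sequel \cite{BF2}, they assume that $P$ itself is convex. They then prove that $\sigma$ is continuous outside at most two points and, if $\Om$ is of class $C^{1,1}$, that the minimizer is unique for $w\in L^1(\pa\Om)$. They ask whether $P$ is always convex, and whether this assumption is merely technical. As discussed there, Lledos \cite{Ll} obtains uniqueness within a class of uniformly continuous solutions. The recent uniqueness theorems of Bildhauer and Fuchs \cite{BiF} require an elliptic density, which $W$ is not.

\subsection{The results}

A \emph{chord} of $\Om$ is a connected component of the intersection of $\Om$ with a line. Our first theorem removes all hypotheses on $P$.

\begin{theorem}[Structure]\label{thm:structure}
Let $w\in L^1(\pa\Om)$.
\begin{enumerate}
\item[(i)] The stress is locally Lipschitz in $\Om$, and $|\nabla\sigma|\le C/\dist(\cdot,\pa\Om)$ a.e., with $C$ an absolute constant.
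\item[(ii)] The set $P$ is a disjoint union of segments, called \emph{characteristics}. Along each of them $\sigma$ is constant and normal to the segment, and each has at least one end on $\pa\Om$. The union $X$ of the characteristics that are chords is closed in $\Om$.
\item[(iii)] Every minimizer is locally Lipschitz in $\Om\setminus X$, and constant along each characteristic in that set. Along each characteristic in $X$, both of its one-sided limits exist and are constant.
\item[(iv)] The difference of two minimizers is locally constant in $\Om\setminus X$ and vanishes a.e.\ in $X$. In particular, $\nabla u$ and the absolutely continuous part of $p$ are unique.
\end{enumerate}
\end{theorem}

Whether $u$ itself is unique depends on how chords meet the boundary.

\begin{definition}
A chord is \emph{transversal} at its end $z$ if each of the two open half-planes bounded by its line contains an open segment that issues from $z$ and does not meet $\Om$. A \emph{bitangent} is a chord that is transversal at neither end.
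\end{definition}

If $\Om$ is of class $C^1$, a bitangent is simply a chord tangent to $\pa\Om$ at both ends. In a convex domain every chord is transversal at both ends, as a supporting line shows. The ring between two nested convex curves has no bitangent either.

A finite family of disjoint chords cuts $\Om$ into connected components, called \emph{cells}. The ends of the chords divide $\pa\Om$ into open arcs and closed curves. The \emph{edges} of a cell are those arcs and curves that bound it, together with the chords that have the cell on exactly one side. A cell is \emph{balanced} if its edges can be split into two groups of equal total length.

We take data of vanishing mean oscillation (VMO, see Section \ref{sec:not}). This class contains all continuous functions and the traces of all functions in $H^1(\Om)$.

\begin{theorem}[Uniqueness]\label{thm:unique}
\leavevmode
\begin{enumerate}
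\item[(i)] If $\Om$ has no bitangent, in particular if $\Om$ is convex, and if $w$ is VMO on $\pa\Om$, then the minimizer is unique and continuous in $\Om$.
\item[(ii)] If $\Om$ is convex, uniqueness still holds when $w\in L^1(\pa\Om)$ is VMO outside at most three points.
\item[(iii)] If $\Om$ has finitely many bitangents and $w$ is VMO on $\pa\Om$, there is a family of disjoint bitangents such that the difference of any two minimizers is constant on each cell, and is zero on each cell that is not balanced.
\end{enumerate}
\end{theorem}

Neither the condition on the domain nor that on the datum can be dropped.

\begin{theorem}[Non-uniqueness]\label{thm:non}
There are infinitely many minimizers
\begin{enumerate}
\item[(i)] on a disc, for some piecewise constant datum with four jumps;
\item[(ii)] on some simply connected domain of class $C^\infty$, for some $w\in C^\infty(\R^2)$.
\end{enumerate}
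In both cases $P$ is not convex.
\end{theorem}

So, in the setting of \cite{BF1}, uniqueness is true in convex domains and false in general. Both questions of \cite{BF2} quoted above have a negative answer. Theorem \ref{thm:structure}(i) is also sharp: $\sigma$ may be of class $C^1$ in no open set (Remark \ref{rem:sharp}). We do not claim that every balanced cell gives rise to non-uniqueness. For rough data with $P$ convex, the uniqueness theorem of \cite{BF2} is not contained in ours.

Let us indicate what is borrowed. The stream function of $\sigma$ minimizes the Dirichlet energy under a gradient constraint. The equivalence of such problems with obstacle problems goes back to Brezis and Sibony \cite{BrS}, and their interior $C^{1,1}$ regularity is known; see Andersson, Shahgholian and Weiss \cite{ASW}. Section \ref{sec:lip} applies that theory to the stress, with a short proof and no claim of novelty for the method. Balanced cells are analogues of the polygons of Jenkins and Serrin \cite{JS}. Our examples are modelled on that of Santi \cite{Sa} for minimal surfaces and on that of Brothers for least gradient functions (see \cite{MRS}).

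Section \ref{sec:rig} follows the flow of $\sigma^\perp$. Section \ref{sec:bdry} contains the boundary analysis on which uniqueness rests, and Section \ref{sec:ex} the examples. Two lemmas on sets of finite perimeter are proved in the Appendix.

\section{Notation and preliminaries}\label{sec:not}

We set $(a_1,a_2)^\perp=(-a_2,a_1)$, and refer to \cite{AFP,M} for $BV$ functions and sets of finite perimeter. For such a set $F$, we write $\pa^*F$ for the reduced boundary, $\nu_F$ for the outer normal, and $F^{(1)}$ for the points of density one. Inclusions between parts of boundaries are meant up to $\HH$-null sets.

For $z\in\pa\Om$, let $w_{z,r}$ be the mean of $w$ over $\pa\Om\cap B_r(z)$, and let
$$\osc(z,r):=\frac1r\int_{\pa\Om\cap B_r(z)}|w-w_{z,r}|\,d\HH.$$
We say that $w$ is VMO on a relatively open set $\Gamma\subset\pa\Om$ if $\osc(z,r)\to0$ as $r\to0$, uniformly for $z$ in compact subsets of $\Gamma$. By the Cauchy--Schwarz inequality, $\osc(z,r)^2$ is at most a constant times the integral of $|w(x)-w(y)|^2/|x-y|^2$ over $(\pa\Om\cap B_r(z))^2$. Hence functions in $H^{1/2}(\pa\Om)$ are VMO, as is well known \cite{BN}.

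Let $\mathcal K$ be the set of divergence free fields $\tau$ in $\Om$ with $|\tau|\le1$ a.e. Each has a normal trace with $|\tau\cdot\nu|\le1$ a.e.\ on $\pa\Om$. If $\tau\in\mathcal K$ is continuous in $\Om$, then by \cite{A}
\begin{equation}\label{eq:green}
\int_\Om\tau\cdot dDg=\int_{\pa\Om}g\,\tau\cdot\nu\,d\HH\quad\text{ for all }g\in BV(\Om).
\end{equation}
In particular, for every set $G\subset\Om$ of finite perimeter,
\begin{equation}\label{eq:flux}
\int_{\pa^*G}\tau\cdot\nu_G\,d\HH=0,
\end{equation}
where $\tau\cdot\nu_G$ is the normal trace on $\pa^*G\cap\pa\Om$.

We use the classical duality formula (see \cite{KT,BS}; it is equivalent to the Euler--Lagrange system in \cite[Section 3.1]{BF2}):
\begin{equation}\label{eq:dual}
\min_{BV(\Om)}J=\max_{\tau\in\mathcal K}\Big\{\int_{\pa\Om}w\,\tau\cdot\nu\,d\HH-\frac12\int_\Om|\tau|^2dx\Big\}.
\end{equation}
The unique maximizer is the stress $\sigma$.

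\begin{definition}\label{def:sub}
Let $\e\ge0$. A set $F$ of locally finite perimeter in a ball $B$ is \emph{$\e$-subminimal} in $B$ if
\begin{equation}\label{eq:sub}
\HH(\pa^*G\cap\pa^*F)\le\HH(\pa^*G\cap F^{(1)})+\e
\end{equation}
for every set $G\subset F$ of finite perimeter with $G\subset\subset B$.
\end{definition}

Equivalently, $\Per(F;U)\le\Per(F\setminus G;U)+\e$ for $U$ open with $G\subset\subset U\subset\subset B$. Taking $G=F\cap U$ in \eqref{eq:sub}, where $U\subset\subset B$ is open with finite perimeter, gives
\begin{equation}\label{eq:cut}
\Per(F;U)\le\HH(F^{(1)}\cap\pa U)+\e.
\end{equation}

\section{Lipschitz regularity of the stress}\label{sec:lip}

Let $\omega\subset\subset\Om$ be open and convex. As $\Div\sigma=0$, there is a $1$-Lipschitz function $v$ with $\nabla v=\sigma^\perp$ in $\omega$. Extend it to a $1$-Lipschitz function on $\R^2$, and set
$$v^+(x):=\inf_{y\notin\omega}\{v(y)+|x-y|\},\qquad v^-(x):=\sup_{y\notin\omega}\{v(y)-|x-y|\}.$$
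These functions are $1$-Lipschitz, $v^-\le v\le v^+$, and $v^\pm=v$ outside $\omega$. For $x\in\omega$ the extrema are attained on $\pa\omega$. We call $x\in\omega$ a \emph{contact point} if $v(x)=v^+(x)$ or $v(x)=v^-(x)$, that is, if $|v(x)-v(y)|=|x-y|$ for some $y\in\pa\omega$.

\begin{lemma}\label{lem:obstacle}
The function $v$ is superharmonic in $\{v<v^+\}$ and subharmonic in $\{v>v^-\}$. In particular, it is harmonic in $\omega$ away from the contact points.
\end{lemma}

\begin{proof}
Let $V$ be the unique minimizer of $\int_\omega|\nabla V|^2$ among all $V\in H^1_{\rm loc}(\R^2)$ with $v^-\le V\le v^+$. It suffices to show that $V=v$.

For $a\in\R^2$, the function $V_a:=V(\cdot+a)+|a|$ solves the same problem with the obstacles $v_a^\pm:=v^\pm(\cdot+a)+|a|\ge v^\pm$. Hence $\min(V,V_a)$ is a competitor for $V$, and $\max(V,V_a)$ is one for $V_a$. On a large ball, the sum of their Dirichlet energies equals that of $V$ and $V_a$. By uniqueness, $\min(V,V_a)=V$. As $a$ is arbitrary, $V$ is $1$-Lipschitz.

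The field equal to $-(\nabla V)^\perp$ in $\omega$ and to $\sigma$ elsewhere thus belongs to $\mathcal K$, and it has the same normal trace as $\sigma$. By \eqref{eq:dual}, $\int_\omega|\nabla v|^2\le\int_\omega|\nabla V|^2$. So $V=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(i)]
Take $\omega=B_R(x_0)$ with $2R=\dist(x_0,\pa\Om)$. All balls whose center is not shown are centered at $x_0$.

\smallskip\noindent{\sf Step 1.} Let $\varphi\in C^2$ touch $v$ from below at $x\in B_{R/2}$. If $v(x)<v^+(x)$, then $\Delta\varphi(x)\le0$ by Lemma \ref{lem:obstacle}. Otherwise $\varphi$ touches from below a cone $v(y)+|\cdot-y|$ with $y\in\pa\omega$, so $\Delta\varphi(x)\le1/|x-y|\le2/R$. Thus $\Delta v\le2/R$ in $B_{R/2}$ in the viscosity sense, hence in the sense of distributions. Symmetrically, $\Delta v\ge-2/R$. It follows that $v\in W^{2,q}_{\rm loc}(B_{R/2})$ for all $q<\infty$. So $v$ is of class $C^1$ there, and twice differentiable a.e.

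\smallskip\noindent{\sf Step 2.} Let $\bar x\in B_{R/4}$ be a contact point, say $v(\bar x)=v(y)+|\bar x-y|$ with $y\in\pa\omega$, and let $\ell$ be the affine function tangent to $v$ at $\bar x$. Then
$$v(x)\le v(y)+|x-y|\le\ell(x)+\frac{|x-\bar x|^2}{2|\bar x-y|}\le\ell(x)+\frac{|x-\bar x|^2}R.$$
The function $\ell+|\cdot-\bar x|^2/R-v$ is nonnegative, vanishes at $\bar x$, and has a Laplacian bounded by $6/R$ in $B_{R/2}$. Harnack's inequality yields
\begin{equation}\label{eq:quad}
|v(x)-\ell(x)|\le C|x-\bar x|^2/R\quad\text{ for }|x-\bar x|\le R/8.
\end{equation}
The same holds if $v(\bar x)=v^-(\bar x)$. Hence $|\nabla^2v|\le C/R$ at a.e.\ contact point of $B_{R/4}$.

\smallskip\noindent{\sf Step 3.} Suppose that $x\in B_{R/32}$ is not a contact point. If there is no contact point in $B_{R/16}(x)$, then $v$ is harmonic and $1$-Lipschitz in that ball, so $|\nabla^2v(x)|\le C/R$. Otherwise, let $\bar x$ be a nearest contact point, and $\rho:=|x-\bar x|$. In $B_\rho(x)$, the function $v-\ell$ is harmonic and bounded by $C\rho^2/R$, by \eqref{eq:quad}. Again $|\nabla^2v(x)|\le C/R$.
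\end{proof}

From now on $\sigma$ is continuous, so $P$ is closed in $\Om$, and the flow rule has a pointwise meaning.

\begin{proposition}\label{prop:flow}
A function $u\in BV(\Om)$ is a minimizer if and only if
\begin{gather}
Du=\sigma(\LL+\lambda)\ \text{ for some measure $\lambda\ge0$ concentrated on }P,\label{eq:fr}\\
\sigma\cdot\nu={\rm sign}(w-u)\quad\HH\text{-a.e.\ on }\pa\Om\cap\{u\ne w\}.\label{eq:bc}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:green} and \eqref{eq:dual}, $J(u)-\min J$ equals
\begin{multline*}
\int_\Om\Big(W(\nabla u)+\tfrac12|\sigma|^2-\sigma\cdot\nabla u\Big)dx+\Big(|D^su|(\Om)-\int_\Om\sigma\cdot dD^su\Big)\\
+\int_{\pa\Om}\big(|w-u|-(w-u)\sigma\cdot\nu\big)d\HH.
\end{multline*}
The three terms are nonnegative. They vanish exactly when $\sigma=DW(\nabla u)$ a.e., $D^su=\sigma|D^su|$, and \eqref{eq:bc} holds. The first two conditions are equivalent to \eqref{eq:fr}.
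\end{proof}

\section{Rigidity along the characteristic flow}\label{sec:rig}

Let $\Phi_s$ be the local flow of $b:=\sigma^\perp$ in $\Om$. It is locally bi-Lipschitz.

\subsection{Rigidity of the stress}

For $x\in P$, the \emph{characteristic} $L_x$ is the largest interval of the line $x+\R b(x)$ that contains $x$, lies in $\Om$, and on which $\sigma=\sigma(x)$. It is closed in $\Om$, and it is an arc of the orbit of $x$. Two characteristics that meet coincide.

\begin{proof}[Proof of Theorem \ref{thm:structure}(ii)]
Suppose that $L_x$ has no end on $\pa\Om$. It is then compact, possibly a single point. Choose a convex open set $\omega$ with $L_x\subset\omega\subset\subset\Om$, and define $v$ as in Section \ref{sec:lip}.

If $x'\in L_x$ were a contact point, $v$ would be affine with slope one on a segment joining $x'$ to $\pa\omega$. Since $|b|\le1$, the field $b$ would be a constant unit vector parallel to that segment on all of it. The segment would then lie in $L_{x'}=L_x\subset\omega$, which is absurd. By Lemma \ref{lem:obstacle}, $v$ is therefore harmonic in a connected neighborhood of $L_x$. As $|\nabla v|$ attains its maximum at $x$, $\nabla v$ is constant in that neighborhood. This contradicts the maximality of $L_x$.

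Next, let $x_k\in X$ converge to $x\in\Om$. Each compact part of the chord through $x$ with direction $b(x)$ is a limit of parts of the chords $L_{x_k}$. So $\sigma$ is constant on that chord, and $x\in X$.
\end{proof}

\begin{lemma}\label{lem:orbit}
The orbit of every point of $\Om\setminus X$ meets the elastic zone $\Om\setminus P$.
\end{lemma}

\begin{proof}
Let $x\in P\setminus X$. Then $L_x$ has one end on $\pa\Om$ and one end $y\in\Om$. Reversing time if necessary, $L_x$ is the backward half-orbit of $y$. Suppose that $y_k:=\Phi_{s_k}(y)\in P$ for some sequence $s_k\downarrow0$. Each $L_{y_k}$ is an arc of the same orbit, is disjoint from $L_x$, and reaches $\pa\Om$. It must therefore contain the forward half-orbit of $y_k$. So all the $L_{y_k}$ are one characteristic. Being closed in $\Om$, it contains $y$, a contradiction.
\end{proof}

\subsection{Rigidity of the displacement}

\begin{lemma}\label{lem:transport}
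Every minimizer satisfies $u\circ\Phi_s=u$ a.e.\ on the domain of $\Phi_s$. The same holds for the flow of any locally Lipschitz multiple of $b$.
\end{lemma}

\begin{proof}
We use a commutator estimate as in \cite{DPL}. Let $u_\e=\rho_\e*u$ be a standard mollification. By \eqref{eq:fr}, $b\cdot Du=0$, so
$$b(x)\cdot\nabla u_\e(x)=\int\rho_\e(x-y)\big(b(x)-b(y)\big)\cdot dDu(y).$$
On each compact subset of $\Om$, the $L^1$-norm of this function is $O(\e)$. Since the flow is locally bi-Lipschitz,
$$u_\e\circ\Phi_s-u_\e=\int_0^s(b\cdot\nabla u_\e)\circ\Phi_{s'}\,ds'\to0$$
in $L^1_{\rm loc}$ of the domain of $\Phi_s$. The proof for a multiple of $b$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(iii) and of the first part of (iv)]
In the open set $\Om\setminus P$, every minimizer is of class $C^1$ with $\nabla u=\sigma$, by \eqref{eq:fr}. Let $x\notin X$, and choose $s$ with $\Phi_s(x)\notin P$ by Lemma \ref{lem:orbit}. Near $x$ we have $u=u\circ\Phi_s$. So $u$ is Lipschitz near $x$, and the difference of two minimizers is constant near $x$. By continuity, $u$ is constant along every orbit in $\Om\setminus X$.

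Now let $L\subset X$ be a characteristic. Choose coordinates in which $L\subset\{x_2=0\}$ and $\sigma=e_2$ on $L$. Near any compact subsegment of $L$, the orbits are graphs $x_2=\gamma(x_1,t)$, with $\gamma(x_1,0)=0$ and $\gamma$ increasing in $t$, and the map $(x_1,t)\mapsto(x_1,\gamma(x_1,t))$ is bi-Lipschitz. Lemma \ref{lem:transport}, applied to $b/b_1$, shows that $u(x_1,\gamma(x_1,t))=f(t)$ a.e.\ for some function $f$. By \eqref{eq:fr}, $D_2u\ge\frac12\LL$ near the subsegment, so $f$ is strictly increasing. The one-sided limits of $u$ on $L$ are thus the constants $f(0^\pm)$.
\end{proof}

We denote these constants by $u^-(L)\le u^+(L)$, and we identify $u$ with its essential limit wherever that limit exists. The proof has also shown the following.

\begin{remark}\label{rem:strict}
Near each point of a characteristic $L\subset X$, we have $u>u^+(L)$ on the side to which $\sigma$ points, and $u<u^-(L)$ on the other side. If $u^+(L)=u^-(L)$, then $u$ is continuous at every point of $L$.
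\end{remark}

\section{Boundary behavior and uniqueness}\label{sec:bdry}

The idea of this section is that, at small scales, the level sets of $u$ almost minimize perimeter. They keep this property up to $\pa\Om$ as long as $w$ stays on one side of the level. Such sets cannot have convex corners.

\begin{lemma}\label{lem:level}
Let $B$ be a ball of radius $r$, not necessarily contained in $\Om$.
\begin{enumerate}
\item[(a)] Every set $F\subset\Om$ of finite perimeter is $\e$-subminimal in $B$ with $\e=\int_{\pa^*F\cap B}(1\pm\sigma\cdot\nu_F)\,d\HH$, for either choice of sign.
\item[(b)] Let $u$ be a minimizer. Every open interval of length $\delta$ contains a number $t$ such that $F_t:=\{u>t\}$ has finite perimeter and
$$\int_{\pa^*F_t\cap\Om\cap B}(1+\sigma\cdot\nu_{F_t})\,d\HH\le\frac{\pi r^2}\delta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be as in Definition \ref{def:sub}. Then $\pa^*G$ is the union of $\pa^*G\cap\pa^*F$, on which $\nu_G=\nu_F$, and of $\pa^*G\cap F^{(1)}$. By \eqref{eq:flux},
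$$\Big|\int_{\pa^*G\cap\pa^*F}\sigma\cdot\nu_F\,d\HH\Big|\le\HH(\pa^*G\cap F^{(1)}),$$
and \eqref{eq:sub} follows.

(b) By the coarea formula and \eqref{eq:fr}, the integral of the left-hand side over $t\in\R$ is
$$|Du|(\Om\cap B)-\int_{\Om\cap B}\sigma\cdot dDu=\int_{\Om\cap B}|\sigma|(1-|\sigma|)\,dx\le\frac{\pi r^2}4.\qedhere$$
\end{proof}

\subsection{The value of the displacement on a chord}

\begin{proposition}\label{prop:end}
Let $L\subset X$ be a characteristic which is transversal at its end $z$, and assume that $\osc(z,r)\to0$ as $r\to0$. Then, for every minimizer $u$,
$$u^-(L)=u^+(L)=\lim_{r\to0}w_{z,r}.$$
\end{proposition}

\begin{proof}
Suppose that $w_{z,r}\le u^+(L)-2\delta$ for some $\delta>0$, along a sequence $r\to0$. Take a segment that issues from $z$, does not meet $\Om$, and lies on the side of $L$ to which $\sigma$ points. Together with $L$ it determines an open sector $S$ of opening less than $\pi$. For small $r$, choose $t\in(u^+(L)-\delta,u^+(L))$ by Lemma \ref{lem:level}(b) with $B=B_r(z)$, and set $F:=\{u>t\}\cap S$.

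We estimate the integral of $1+\sigma\cdot\nu_F$ over $\pa^*F\cap B$, which has three parts.
\begin{itemize}
\item By Remark \ref{rem:strict}, $L\cap B\subset\pa^*F$, and $\nu_F=-\sigma$ there. This part contributes nothing.
\item The rest of $\pa^*F\cap\Om\cap B$ lies in $\pa^*\{u>t\}\cap S$. It contributes at most $\pi r^2/\delta$.
\item On $\pa^*F\cap\pa\Om$, the trace of $u$ is at least $t$. Where $w<t$, \eqref{eq:bc} gives $\sigma\cdot\nu=-1$. Where $w\ge t$, we have $w-w_{z,r}>\delta$. So this part contributes at most $2r\osc(z,r)/\delta$.
\end{itemize}
By Lemma \ref{lem:level}(a), $F$ is $o(r)$-subminimal in $B_r(z)$. This contradicts Lemma \ref{lem:corner}. Hence $u^+(L)\le\liminf_{r\to0}w_{z,r}$.

The same argument for $(-u,-\sigma,-w)$ gives $u^-(L)\ge\limsup_{r\to0}w_{z,r}$. Since $u^-(L)\le u^+(L)$, the result follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:structure}(iv)]
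Let $N\subset\pa\Om$ be the $\HH$-null set of points at which $\pa\Om$ has no tangent line, or which are not Lebesgue points of $w$. We claim that, for a.e.\ $x\in X$, the chord $L_x$ is transversal at an end that is not in $N$. By Proposition \ref{prop:end}, any two minimizers then coincide a.e.\ in $X$, and so do their approximate gradients. This will complete the proof.

The claim is local. Put the origin at a point of $X$ where $\sigma=e_2$. The characteristics of $X$ that meet a small ball around the origin lie on lines
$$\ell_t:=\{x_2=t+k(t)x_1\},\qquad t\in T\subset[-\delta,\delta],$$
and pass through $(0,t)$. Here $k(t)=-\sigma_1(0,t)/\sigma_2(0,t)$ is Lipschitz on $[-\delta,\delta]$. The map $(x_1,t)\mapsto(x_1,t+k(t)x_1)$ is locally Lipschitz, so it is enough to prove the claim for the chord on $\ell_t$, for a.e.\ $t\in T$.

Let $d$ be the diameter of $\Om$. Since $k$ is differentiable a.e., $T$ is, up to a null set, a countable union of sets $T'$ on each of which the difference quotients of $k$ are all at least $-1/(2d)$, or all at most $1/(2d)$. Consider the first case, and let $z(t)$ be the right end of the chord. In the second case one uses the left end. For $t,t'\in T'$, the vertical distance from $z(t')$ to $\ell_t$ is
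$$\big|t'-t+(k(t')-k(t))\,z_1(t')\big|\ge\tfrac12|t'-t|,$$
because $0<z_1(t')\le d$. Therefore
\begin{equation}\label{eq:inverse}
|t'-t|\le C\dist(z(t'),\ell_t)\le C|z(t')-z(t)|.
\end{equation}
So $z$ has a Lipschitz inverse $\theta$ on $z(T')\subset\pa\Om$, and $\theta(N\cap z(T'))$ is null.

If $z(t)\notin N$ and the chord is not transversal there, then $\ell_t$ is the tangent line to $\pa\Om$ at $z(t)$. The first inequality in \eqref{eq:inverse} then gives $|\theta(z')-\theta(z(t))|=o(|z'-z(t)|)$. A function on a subset of a rectifiable curve maps the points where its derivative vanishes to a null set. The claim follows.
\end{proof}

\subsection{Boundary arcs along which two minimizers differ}

\begin{proposition}\label{prop:sign}
Let $\Gamma\subset\pa\Om$ be connected and relatively open, and let $w$ be VMO on $\Gamma$. Assume that two minimizers differ by a constant $c\ne0$ in the intersection of $\Om$ with a neighborhood of $\Gamma$. Then either $\sigma\cdot\nu=1$ a.e.\ on $\Gamma$, or $\sigma\cdot\nu=-1$ a.e.\ on $\Gamma$.
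\end{proposition}

\begin{proof}
Near $\Gamma$, write the two minimizers as $u$ and $u+c$ with $c>0$. At a.e.\ point of $\Gamma$ one of them differs from $w$, so $\sigma\cdot\nu=\pm1$ by \eqref{eq:bc}. Assume that both signs occur on sets of positive measure.

\smallskip\noindent{\sf Step 1: two complementary subminimal sets.} Fix a compact subarc of $\Gamma$ that joins density points of those two sets. By the intermediate value theorem, for every small $r$ it contains a point $z_r$ such that each sign occupies exactly half of the arc $\gamma_r$ of length $2r$ centered at $z_r$. Let $B:=B_{3r}(z_r)$ and $m:=w_{z_r,3r}$. Choose $t\in(m-\frac{2c}3,m-\frac c3)$ by Lemma \ref{lem:level}(b), and set
$$F_r:=\{u>t\},\qquad F_r':=\Om\setminus F_r.$$
Since $w$ is VMO, $|w-m|<c/3$ on $\pa\Om\cap B$ outside a set of length $o(r)$. Outside that set,
\begin{align*}
u+c\ge t+c>w,&\quad\text{hence }\sigma\cdot\nu=-1,&&\text{on }\pa^*F_r\cap\pa\Om\cap B,\\
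u\le t<w,&\quad\text{hence }\sigma\cdot\nu=1,&&\text{on }\pa^*F'_r\cap\pa\Om\cap B.
\end{align*}
By Lemma \ref{lem:level}(a), used with opposite signs, both $F_r$ and $F_r'$ are $o(r)$-subminimal in $B$. Moreover,
\begin{equation}\label{eq:both}
\HH(\pa^*F_r\cap\gamma_r)\ge r-o(r),\qquad\HH(\pa^*F'_r\cap\gamma_r)\ge r-o(r).
\end{equation}

\smallskip\noindent{\sf Step 2: blow-up.} Rescale by $x\mapsto(x-z_r)/r$, keeping the same names for the sets, and pass to a sequence $r\to0$ along which $z_r$ converges. In $B_3$, the rescaled domains are epigraphs of uniformly Lipschitz functions. We may assume that these functions converge uniformly, and we let $\Om_0$ be the limit epigraph. We may also assume that the arcs $\gamma_r$ converge to a compact connected set $K\subset\pa\Om_0\cap\overline B_1$. By Lemma \ref{lem:compact}, we may finally assume that $F_r\to F$ and $F'_r\to F'=\Om_0\setminus F$ in $L^1(B_3)$, where $F$ and $F'$ are $0$-subminimal in $B_3$.

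In $\Om_0\cap B_3$, the set $F$ thus minimizes perimeter locally among its subsets and among its supersets. By the inequality
\begin{equation}\label{eq:submod}
\Per(A\cap A';U)+\Per(A\cup A';U)\le\Per(A;U)+\Per(A';U),
\end{equation}
it is a local perimeter minimizer there. Its boundary in $\Om_0\cap B_3$ is therefore a locally finite union of disjoint chords of that open set, each having $F$ on one side and $F'$ on the other.

\smallskip\noindent{\sf Step 3: no such chord ends on $\pa\Om_0\cap B_3$.} Suppose that one of them, $L$, has an end $z\in\pa\Om_0\cap B_3$. The complement of $\overline{\Om}_0$ contains an open cone with apex $z$, hence a half-line from $z$ that is not collinear with $L$. This half-line and $L$ bound a sector $S$ of opening less than $\pi$. One of the sets $F$, $F'$ lies along $L$ on the side of $S$. That set contradicts Lemma \ref{lem:corner} with $\e=0$.

\smallskip\noindent{\sf Step 4: conclusion.} All the chords thus have both ends on $\pa B_3$. Only finitely many of them meet $B_2$, because $F$ has finite perimeter in $B_{5/2}$. So they stay at a positive distance from $K$. Near each point of $K$, the set $\Om_0$ is then contained in $F$ or in $F'$. As $K$ is connected, one of the two sets, say $F$, is negligible in $U_\delta:=\{\dist(\cdot,K)<\delta\}$ for some $\delta\in(0,1)$.

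It follows that $\LL(F_r\cap U_\delta)\to0$. By the coarea formula, there are $\delta_r\in(\delta/2,\delta)$ such that $U_{\delta_r}$ has finite perimeter and $\HH(F_r^{(1)}\cap\pa U_{\delta_r})\to0$. Then \eqref{eq:cut} gives $\Per(F_r;U_{\delta/2})\to0$. Since $\gamma_r\subset U_{\delta/2}$ for small $r$, this contradicts \eqref{eq:both}.
\end{proof}

\begin{remark}\label{rem:cap}
If $\sigma\cdot\nu$ is constant and equal to $\pm1$ on $\Gamma$, then $\Gamma$ bounds no \emph{cap}. By this we mean a nonempty open set $G\subset\Om$ of finite perimeter, lying on one side of a line $\Sigma$, with $\pa^*G\subset\Gamma\cup\Sigma$.

Indeed, \eqref{eq:flux} would give $\HH(\pa^*G\setminus\Sigma)\le\HH(\pa^*G\cap\Sigma)$. On the other hand, if $e$ is the unit normal to $\Sigma$ pointing towards $G$, then
$$\HH(\pa^*G\cap\Sigma)=\int_{\pa^*G\setminus\Sigma}e\cdot\nu_G\,d\HH<\HH(\pa^*G\setminus\Sigma).$$
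The inequality is strict because the normal to a bounded set of positive measure cannot be a.e.\ parallel to $e$.
\end{remark}

\subsection{Proof of the uniqueness theorem}

Let $Z\subset\pa\Om$ be a finite set, possibly empty, such that $w$ is VMO on $\pa\Om\setminus Z$. Let $\mathcal B$ be the family of those characteristics in $X$ which have no transversal end outside $Z$. When defining the edges of the cells cut by $\mathcal B$, we now divide $\pa\Om$ at the points of $Z$ as well.

\begin{proposition}\label{prop:cells}
Assume that $\mathcal B$ is finite, and let $O$ be a cell. Every minimizer is continuous in $O$, and the difference $h$ of two minimizers is constant in $O$. If this constant is not zero, then $O$ is balanced, and none of its edges on $\pa\Om$ bounds a cap.
\end{proposition}

\begin{proof}
Proposition \ref{prop:end} applies to every characteristic of $X$ that meets $O$. Together with Remark \ref{rem:strict} and Theorem \ref{thm:structure}(iii), it shows that minimizers are continuous in $O$ and that $h=0$ on $X\cap O$. Since $h$ is locally constant outside $X$, each set $\{h=c\}\cap O$ with $c\ne0$ is both open and closed in $O$. So $h$ is constant in $O$.

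Suppose that this constant is not zero. On each edge of $O$, the function $\sigma\cdot\nu_O$ is constant and equal to $\pm1$. For edges on $\pa\Om$ this is Proposition \ref{prop:sign}, and the other edges are characteristics. By \eqref{eq:flux}, $O$ is balanced. The last assertion is Remark \ref{rem:cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
If $Z=\emptyset$, then $\mathcal B$ consists of bitangents, and (iii) follows from Proposition \ref{prop:cells}.

In case (i), $\mathcal B$ is empty. The only cell is $\Om$, and its edges are the connected components of $\pa\Om$. Let $z$ be a point of $\overline\Om$ farthest from the origin. The nonempty set $\{x\in\Om:\ x\cdot z>|z|^2-\delta\}$ is contained in $B_{\sqrt{2\delta}}(z)$. For small $\delta$, it is therefore a cap bounded by a single edge. Hence $h=0$.

In case (ii), $\#Z\le3$ and the chords of $\mathcal B$ join points of $Z$. Suppose that $h\ne0$ on a cell $O$. An arc of $\pa\Om$ that is not straight bounds a cap, because $\Om$ is convex. So all the edges of $O$ are segments, and $O$ is a convex polygon with vertices in $Z$. It is thus a triangle whose edges are its three sides. By the strict triangle inequality it is not balanced, a contradiction.
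\end{proof}

\section{Examples}\label{sec:ex}

Both examples are proved by contradiction. A unique minimizer would inherit the symmetries of the problem. It would also satisfy $\inf w\le u\le\sup w$, since truncation does not increase $J$. Finally, it would obey the two lemmas below.

\begin{lemma}\label{lem:comp}
Assume that $w$ is bounded and that the minimizer $u$ is unique. Let $U\subset\Om$ be an open set bounded by finitely many segments and circular arcs. On $\pa U$, let $u^o$ denote the trace of $u$ from outside $U$, or $w$ at points of $\pa\Om$. Let $\psi$ be harmonic near $\overline U$, with $|\nabla\psi|\le1$ in $U$. If, at a.e.\ point of $\pa U$, either $\pa_\nu\psi=-1$ or $\psi\le u^o$, then $u\ge\psi$ in $U$.
\end{lemma}

\begin{proof}
The function $\varphi:=(\psi-u)^+\one_U$ is bounded and belongs to $BV(\Om)$. Since $DW(\nabla\psi)=\nabla\psi$, convexity gives $W(\nabla u+\nabla\varphi)-W(\nabla u)\le\nabla\psi\cdot\nabla\varphi$ a.e.\ in $U$. Also, $|D^s(u+\varphi)|=|D^su|-|D^s\varphi|$ in $U$. So the energy inside $U$ increases by at most $\int_U\nabla\psi\cdot dD\varphi=\int_{\pa U}\varphi\,\pa_\nu\psi\,d\HH$. With traces taken from inside $U$,
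$$J(u+\varphi)-J(u)\le\int_{\pa U}\big(\varphi\,\pa_\nu\psi+|u^o-u-\varphi|-|u^o-u|\big)\,d\HH.$$
The difference of the last two terms is always at most $\varphi$, and it equals $-\varphi$ where $\psi\le u^o$. The integrand is thus nonpositive, and $\varphi=0$ by uniqueness.
\end{proof}

\begin{lemma}\label{lem:axis}
Assume that $\Om$ and $w$ are invariant under $x_1\mapsto-x_1$. Let $x=(0,y)\in\Om$, and let $L$ be the horizontal chord through $x$.
\begin{enumerate}
\item[(a)] If $x\in P$, then $L_x=L$.
\item[(b)] If some minimizer satisfies $u\ge-M$, and $L$ is transversal at an end near which $w=-M$, then $x\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ is unique, $\sigma_1$ is odd and $\sigma_2$ is even in $x_1$. If $x\in P$, then $L_x$ is horizontal and symmetric. It has one end on $\pa\Om$, hence both, which proves (a). If $x\in P$ in case (b), Proposition \ref{prop:end} gives $u^-(L)=-M$. By Remark \ref{rem:strict}, $u<-M$ on one side of $L$, a contradiction.
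\end{proof}

The set of minimizers is convex, so it suffices to show that it is not a singleton.

\subsection{A disc with four jumps}

\begin{proof}[Proof of Theorem \ref{thm:non}(i)]
Let $\Om=B_{\sqrt2}(0)$, $Q=(-1,1)^2$ and $M>\sqrt2$. Set $w=M$ where $|x_2|>|x_1|$, and $w=-M$ where $|x_2|<|x_1|$. Suppose that the minimizer $u$ is unique. It is then even in each variable, $u(x_2,x_1)=-u(x_1,x_2)$, and $|u|\le M$.

By Lemma \ref{lem:axis}(b), the points $(0,y)$ with $|y|<1$ are not in $P$. So $u$ is of class $C^1$ near them, with $|\nabla u|<1$. As $u(0)=0$, we get $|u(0,y)|<1$. On the other hand, Lemma \ref{lem:comp} with $U=\Om\cap\{x_2>1\}$ and $\psi=M+x_2-\sqrt2$ gives $u\ge M+1-\sqrt2>1$ in $U$.

Thus $u$ is discontinuous at $(0,1)$. By Theorem \ref{thm:structure}(iii) and Lemma \ref{lem:axis}(a), the top side of $Q$ is a characteristic, on which the outer trace of $u$ exceeds the inner one by a constant $j>0$. By symmetry, this difference is $j$ on both horizontal sides of $Q$, and $-j$ on both vertical sides. Hence $J(u+j\one_Q)=J(u)$, a contradiction.
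\end{proof}

\subsection{A smooth domain with smooth data}

Let $D_\pm$ be the closed unit discs centered at $c_\pm:=(\pm\frac\pi2,0)$, and let
$$E:=\big\{|x_1|<\tfrac\pi2,\ |x_2|<1\big\}\setminus(D_+\cup D_-).$$
The boundary of $E$ consists of two segments $L_\pm\subset\{x_2=\pm1\}$ and two half-circles $C_\pm\subset\pa D_\pm$. All four have length $\pi$.

Start from $B_3(0)\setminus(D_+\cup D_-)$ and remove the two channels $\{|x_1|\ge2,\ |x_2|\le\frac14\}$. Then round off the eight corners within $B_3(0)\cap\{|x_1|>2,\ |x_2|<\frac12\}$, keeping both axial symmetries. The result is a simply connected domain $\Om$ of class $C^\infty$, in which $L_\pm$ are bitangents and $E$ is a balanced cell.

Let $\eta\in C^\infty_c(B_3(0);[0,1])$ be even in each variable, with $\eta=1$ on $D_\pm$. Set $w:=-M\eta$ with $M>4$.

\begin{proof}[Proof of Theorem \ref{thm:non}(ii)]
Suppose that the minimizer $u$ is unique. It is even in each variable, and $-M\le u\le0$. Lemma \ref{lem:comp} with $U=B_3(0)\cap\{x_2>1\}$ and $\psi=x_2-3$ gives, by symmetry,
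\begin{equation}\label{eq:lobes}
u\ge-2\quad\text{ in }\Om\cap\{|x_2|>1\}.
\end{equation}
By Lemma \ref{lem:axis}(b), the points $(0,y)$ with $|y|<1$ are not in $P$. So $u$ is of class $C^1$ near them, with $|\nabla u|<1$.

\smallskip\noindent{\it Case I: $u$ is discontinuous at $(0,1)$.} By Theorem \ref{thm:structure}(iii) and Lemma \ref{lem:axis}(a), $L_+$ is a characteristic. On it, the trace of $u$ from outside $E$ exceeds the inner trace by a constant $j\ne0$. The same holds on $L_-$. Replacing $u$ by $u+j\one_E$ removes both jumps, which saves $2\pi|j|$. It costs at most $2\pi|j|$ on $C_+\cup C_-$. So we have a second minimizer.

\smallskip\noindent{\it Case II: $u$ is continuous at $(0,1)$.} By \eqref{eq:lobes}, $u(0,\pm1)\ge-2$, hence $u(0,y)\ge-3$ for $|y|<1$. We apply Lemma \ref{lem:comp} with
$$U=E\cap\{x_1>0\},\qquad\psi(x)=\log|x-c_+|-4.$$
In $U$ we have $1\le|x-c_+|<2$, so $|\nabla\psi|\le1$ and $-4\le\psi\le-3$. On $C_+$ we have $\pa_\nu\psi=-1$, and on the rest of $\pa U$ we have $u^o\ge-3$. Hence $u\ge-4$ in $U$, and in $E$ by symmetry.

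Let $\e:=M-4$. Replacing $u$ by $u-\e\one_E$ saves $2\pi\e$ on $C_+\cup C_-$, where $w=-M$. It costs at most $2\pi\e$ on $L_+\cup L_-$. Again we have a second minimizer.
\end{proof}

It remains to check that $P$ is not convex in either example. By symmetry, $\sigma(-x)=-\sigma(x)$. So $P=-P$ and $0\notin P$. If $P$ were empty, $\mathcal B$ would be empty. Since an arc of the outer circle bounds a cap, Proposition \ref{prop:cells} would then give uniqueness. So $P$ is nonempty, hence not convex. Theorem \ref{thm:non} is proved.

\begin{remark}
The proof of (ii) applies unchanged to $\Om=B_3(0)\setminus(D_+\cup D_-)$. The boundary then consists of three circles, and $w$ is constant on each of them.
\end{remark}

\subsection{Optimality of the Lipschitz regularity}

\begin{remark}\label{rem:sharp}
Let $\Om=(-1,1)^2$, and let $k:\R\to[-1,1]$ be $\frac12$-Lipschitz. The equation $x_2=t+k(t)x_1$ defines a Lipschitz function $t(x)$ on $\Om$, with
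$$\nabla t=\frac{(-k(t),1)}{1+k'(t)x_1}\quad\text{ a.e.}$$
Set $u:=2t$, so that $|\nabla u|>1$. Then $\sigma:=DW(\nabla u)=f(t)$ with $f=(-k,1)/\sqrt{1+k^2}$. Since $|f|=1$ and $\nabla t$ is parallel to $f(t)$, we have $\Div\sigma=f'(t)\cdot\nabla t=0$. By convexity and \eqref{eq:green}, $u$ is the minimizer for its own Lipschitz trace.

If $\sigma$ is of class $C^1$ in an open set, then so are $k(t(x))$ and $t(x)=x_2-k(t(x))x_1$. As $\pa_2t\ne0$, $k$ is then of class $C^1$ on some interval. Choosing $k$ of class $C^1$ on no interval gives a stress that is $C^1$ in no open set.

It is conjectured in \cite[Section 6]{BF1} that, boundary fans aside, plastic regions consist of exterior fans, constant zones and smooth one-parameter families of lines. The example shows that ``smooth'' cannot mean more than ``Lipschitz'' there.
\end{remark}

\appendix
\section{Subminimal sets}

\begin{lemma}\label{lem:corner}
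Let $S$ be an open sector with apex $z$ and opening $2\alpha<\pi$, and let $L$ be one of its sides. Let $F$ be $\e$-subminimal in $B_r(z)$. Assume that, in this ball, $F^{(1)}\cap\pa S$ is $\HH$-null and $L\subset\pa^*(F\cap S)$. Then $\e\ge(1-\sin\alpha)\,r$.
\end{lemma}

\begin{proof}
Let $e$ be the unit bisector of $S$, and let $\rho<r$. Consider the triangle $T:=S\cap\{(x-z)\cdot e<\rho\cos\alpha\}$, its side $\Sigma$ opposite to $z$, and the set $G:=F\cap T$. By assumption $\pa^*G\cap F^{(1)}\subset\Sigma$, so $\pa^*G\setminus\Sigma\subset\pa^*F$. Then \eqref{eq:sub} and the divergence theorem for the constant field $e$ give
$$\HH(\pa^*G\setminus\Sigma)\le\HH(\pa^*G\cap\Sigma)+\e=-\int_{\pa^*G\setminus\Sigma}e\cdot\nu_G\,d\HH+\e.$$
The function $1+e\cdot\nu_G$ is nonnegative, and it equals $1-\sin\alpha$ on $L\cap B_\rho(z)$. So $\e\ge(1-\sin\alpha)\rho$. Let $\rho\to r$.
\end{proof}

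\begin{lemma}\label{lem:compact}
If $F_k$ is $\e_k$-subminimal in a ball $B$ and $\e_k\to0$, then a subsequence converges in $L^1(B)$ to a set that is $0$-subminimal in $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, the perimeters are bounded in every smaller concentric ball $B_\rho$. So a subsequence converges to a set $F$ of locally finite perimeter in $B$. Let $G\subset F$ be as in Definition \ref{def:sub}, and set $A:=F\setminus G$.

Passing to a further subsequence, choose $\rho$ such that $G\subset\subset B_\rho\subset\subset B$, none of the sets involved has perimeter on $\pa B_\rho$, and $\HH(\pa B_\rho\cap F_k^{(1)}\setminus F^{(1)})\to0$. Removing $(F_k\setminus A)\cap B_\rho$ from $F_k$ yields
$$\Per(F_k;B_\rho)\le\Per(F_k\cap A;B_\rho)+o(1).$$
By \eqref{eq:submod}, $\Per(F_k\cup A;B_\rho)\le\Per(A;B_\rho)+o(1)$. Since $F_k\cup A\to F$, lower semicontinuity gives $\Per(F;B_\rho)\le\Per(F\setminus G;B_\rho)$.
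\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} Ambrosio, L., Fusco, N. and Pallara, D. \textit{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{ASW} Andersson, J., Shahgholian, H. and Weiss, G. S. Double obstacle problems with obstacles given by non-$C^2$ Hamilton--Jacobi equations. \textit{Arch. Ration. Mech. Anal.} \textbf{206} (2012); arXiv:1201.4825.

\bibitem{A} Anzellotti, G. Pairings between measures and bounded functions and compensated compactness. \textit{Ann. Mat. Pura Appl.} \textbf{135} (1983), 293--318.

\bibitem{BF1} Babadjian, J.-F. and Francfort, G. A. Continuity equation and characteristic flow for scalar Hencky plasticity. \textit{Comm. Pure Appl. Math.} \textbf{76} (2023); arXiv:2005.07612.

\bibitem{BF2} Babadjian, J.-F. and Francfort, G. A. Uniqueness, regularity and characteristic flow for a non strictly convex singular variational problem. arXiv:2312.01849.

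\bibitem{BS} Beck, L. and Schmidt, T. Convex duality and uniqueness for $BV$-minimizers. \textit{J. Funct. Anal.} \textbf{268} (2015).

\bibitem{BeF} Bensoussan, A. and Frehse, J. Asymptotic behaviour of Norton--Hoff's law in plasticity theory and $H^1$ regularity. \textit{RMA Res. Notes Appl. Math.} \textbf{29} (1993), 3--25.

\bibitem{BiF} Bildhauer, M. and Fuchs, M. Uniqueness and boundary behaviour of solutions to variational problems with linear growth. arXiv:2608.01105.

\bibitem{BN} Brezis, H. and Nirenberg, L. Degree theory and BMO. I. \textit{Selecta Math. (N.S.)} \textbf{1} (1995), 197--263.

\bibitem{BrS} Brezis, H. and Sibony, M. \'Equivalence de deux in\'equations variationnelles et applications. \textit{Arch. Ration. Mech. Anal.} \textbf{41} (1971), 254--265.

\bibitem{DPL} DiPerna, R. J. and Lions, P.-L. Ordinary differential equations, transport theory and Sobolev spaces. \textit{Invent. Math.} \textbf{98} (1989), 511--547.

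\bibitem{JOP} Jabin, P.-E., Otto, F. and Perthame, B. Line-energy Ginzburg--Landau models: zero-energy states. \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{1} (2002), 187--202.

\bibitem{JS} Jenkins, H. and Serrin, J. Variational problems of minimal surface type. II. \textit{Arch. Ration. Mech. Anal.} \textbf{21} (1966), 321--342.

\bibitem{KT} Kohn, R. V. and Temam, R. Dual spaces of stresses and strains, with applications to Hencky plasticity. \textit{Appl. Math. Optim.} \textbf{10} (1983), 1--35.

\bibitem{Ll} Lledos, B. A uniqueness result for a non-strictly convex problem in the calculus of variations. \textit{ESAIM Control Optim. Calc. Var.} \textbf{29} (2023).

\bibitem{M} Maggi, F. \textit{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{MRS} Maz\'on, J. M., Rossi, J. D. and Segura de Le\'on, S. Functions of least gradient and $1$-harmonic functions. \textit{Indiana Univ. Math. J.} \textbf{63} (2014), 1067--1084.

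\bibitem{Sa} Santi, E. Sul problema al contorno per l'equazione delle superfici di area minima su domini limitati qualunque. \textit{Ann. Univ. Ferrara Sez. VII} \textbf{17} (1972), 13--26.

\bibitem{Se} Seregin, G. A. On the differentiability of extremals of variational problems of the mechanics of ideally elastoplastic media. \textit{Differentsial'nye Uravneniya} \textbf{23} (1987), 1981--1991.

\end{thebibliography}

\end{document}
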